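\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Hh}{{\overline{H}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\epsi}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Regularity and vacuum in MFGs with congestion]{Regularity and vacuum in first-order, stationary mean-field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

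\begin{abstract}
In mean-field games (MFGs) with congestion, motion is more expensive where the population is dense, and the equations are singular where the density vanishes.

We consider the first-order, stationary MFG with Hamiltonian $|P+Du|^\gamma/(\gamma m^\alpha)$, for which Evangelista, Ferreira, Gomes, Nurbekyan, and Voskanyan constructed variational solutions when $1<\alpha\leq\gamma$. For all $0<\alpha\leq\gamma$, in every dimension, and for every strictly increasing coupling that tends to infinity, we prove that the system has a unique weak solution. The value function is Lipschitz and the density is bounded. If $\alpha<\gamma$, they are $C^{1,\beta}$ and continuous, respectively. Uniqueness and boundedness fail for every $\alpha>\gamma$. Finally, we examine classical solutions for power couplings and $1\neq\alpha<\gamma$. In two dimensions, they exist for an open and dense set of data, although not for all data with $P\neq0$. In higher dimensions, they fail to exist for a nonempty open set of data.
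\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), which originate in \cite{LL,HMC}, describe the equilibria of many competing agents by a Hamilton--Jacobi equation coupled with a transport equation. In congestion models, the cost of motion grows with the density, and the Hamiltonian is singular at the vacuum, that is, where the density vanishes. Without diffusion, neither equation on its own keeps the density bounded or positive.

This paper concerns the system
\begin{equation}\label{main}
\begin{cases}
\frac{|P+Du|^\gamma}{\gamma m^\alpha}+V(x)=g(m)+\Hh\\
-\div(m^{1-\alpha}|P+Du|^{\gamma-2}(P+Du))=0
\end{cases}
\end{equation}
on the torus $\Tt^d=\Rr^d/\mathbb Z^d$. The exponents $\gamma>1$ and $\alpha>0$, the vector $P\in\Rr^d$, the smooth potential $V$, and the nondecreasing coupling $g$ are given. We look for a value function $u$, a probability density $m$, and a constant $\Hh$.

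Congestion models were introduced by Lions \cite{Lions}, whose uniqueness condition for \eqref{main} reads $\alpha\leq4(\gamma-1)/\gamma$. Second-order problems were solved in \cite{GM,EG,AP}. For first-order, stationary problems, one-dimensional solutions were computed in \cite{GNP}, and solutions in the sense of variational inequalities were obtained in \cite{FG}. Our starting point is the work of Evangelista, Ferreira, Gomes, Nurbekyan, and Voskanyan \cite{EFGNV}. They observed that \eqref{main} is formally the Euler--Lagrange equation of
\begin{equation}\label{J}
J[u,m]=\int_{\Tt^d}\Big(\frac{|P+Du|^\gamma}{\gamma(\alpha-1)m^{\alpha-1}}-Vm+G(m)\Big)dx,\qquad G'=g.
\end{equation}
For $1<\alpha\leq\gamma$ and $g(+\infty)=+\infty$, they proved that $J$ has a minimizer in $W^{1,\gamma/\alpha}\times L^1$, which is unique if $g$ is strictly increasing. They also solved the case $\alpha=1$, transformed the case $\alpha<1$ into the preceding range when $d=2$, and showed that classical solutions may not exist when $P=0$.

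Later, Cirant and Nurbekyan \cite{CN} found formal variational principles for $\alpha<1$ in all dimensions. Ferreira, Gomes, and \"U\c{c}er \cite{FGU} constructed Sobolev solutions of discounted problems with $\alpha\leq1$, under Lions' condition and power growth. The closest regularity result that we know is due to Alharbi, Di Fazio, Gomes, and \"U\c{c}er \cite{ADGU}. It covers general Hamiltonians and, for \eqref{main} with $g(m)=m^\theta$, gives the H\"older continuity of $u$ if $\alpha<1$ and $\theta>\alpha/(\gamma-1)$. The works \cite{EFGNV,CN,FGU,ADGU} give no pointwise bound on $Du$ or $m$ for general data, and they do not decide whether \eqref{main} has classical solutions when $P\neq0$ and $d\geq2$.

Here, we address both questions. Our main result, Theorem~\ref{thm:main}, holds for all $0<\alpha\leq\gamma$, in every dimension, and with no growth condition on $g$ other than $g(+\infty)=+\infty$. It provides a solution of \eqref{main} with $u$ Lipschitz and $m$ bounded. If $g$ is strictly increasing, this solution is unique among all finite-energy solutions. If, in addition, $\alpha<\gamma$, then
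\[
u\in C^{1,\beta}(\Tt^d),\qquad m\in C(\Tt^d),
\]
with $\beta>0$ independent of $g$. For $1<\alpha\leq\gamma$, the solution minimizes $J$ (Corollary~\ref{cor:min}), so the unique minimizers in \cite{EFGNV} solve \eqref{main} and have the regularity just described. The bound $\alpha\leq\gamma$ is weaker than Lions' condition unless $\gamma=2$, and an example in Section~\ref{sec:ex} shows that it is optimal. We prove the a priori bounds in Section~\ref{sec:bounds} and the main result in Section~\ref{sec:exist}.

The answer to the second question depends on the dimension. Let $g(m)=m^\theta$ and $1\neq\alpha<\gamma$. For $d=1$, the solution is classical whenever $P\neq0$. For $d=2$, this is false (Proposition~\ref{prop:vac2}). However, in Section~\ref{sec:2d}, we prove that the solution is classical if $P\neq0$ and $\Hh$ is not a critical value of $V$, a condition that holds for an open and dense set of data. Finally, in Section~\ref{sec:3d}, we show that, for $d\geq3$, the density vanishes somewhere for all data in a nonempty open set.

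\section{Weak solutions and some explicit examples}\label{sec:ex}

First, we rewrite \eqref{main} in a form that is meaningful at the vacuum. Next, we present three examples that delimit what can be proved.

\subsection{Weak solutions}
Except in Section~\ref{sub:super}, the following assumption is always in force.

\begin{hyp}\label{A1}
We have $\gamma>1$, $0<\alpha\leq\gamma$, and $V\in C^\infty(\Tt^d)$. The coupling $g\in C^\infty(\Rr^+)$ is nondecreasing, and $g(m)\to+\infty$ as $m\to+\infty$.
\end{hyp}

We set $g(0)=g(0^+)\in[-\infty,\infty)$, $t=1/\gamma$, and $s=\alpha/\gamma$. Given $(u,m,\Hh)$, we write
\begin{equation}\label{not}
p=P+Du,\quad a=\gamma\,(g(m)+\Hh-V),\quad r=a^tm^s,\quad q=a^{1-t}m^{1-s},
\end{equation}
with $0^0=1$. Integrals without a domain are taken over the torus.

\begin{definition}\label{def}
Let $(u,m,\Hh)\in W^{1,1}(\Tt^d)\times L^1(\Tt^d)\times\Rr$ satisfy $\int u=0$, $m\geq0$, and $m\,g(m)^+\in L^1(\Tt^d)$. This triplet is an \emph{unnormalized solution} if there is $j\in L^1(\Tt^d;\Rr^d)$ with $\div j=0$ in the sense of distributions and
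\begin{equation}\label{rel}
a\geq0,\qquad |p|=r,\qquad |j|\leq q,\qquad j\cdot p=am\qquad\text{a.e.}
\end{equation}
It is a \emph{weak solution} if, in addition, $\int m=1$. A weak solution is \emph{classical} if $u$ and $m$ are smooth and $m>0$.
\end{definition}

Note that $qr=am$. Thus, on $\{m>0\}$, \eqref{rel} says exactly that the first equation in \eqref{main} holds and that $j=m^{1-\alpha}|p|^{\gamma-2}p$. On $\{m=0\}$, it says that $p=0$, that $V\leq g(0)+\Hh$, and that $j=0$ if $\alpha<\gamma$ and $|j|\leq a^{1-t}$ if $\alpha=\gamma$.

\subsection{The $\alpha>\gamma$ case}\label{sub:super}
Let $\alpha>\gamma$, $V=0$, and $g(m)=m^\theta$ with $\theta=\frac{\alpha-\gamma}{\gamma-1}$. Fix $P=\lambda\gamma^te_1$ with $\lambda>1$. For any positive function $m=m(x_1)$ with $\int m=1$ and $\int m^{1+\theta}=\lambda$, there is a periodic $u$ such that
\[
P+Du=\gamma^tm^{1+\theta}e_1.
\]
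Because $\gamma(1+\theta)-\alpha=\theta$ and $(\gamma-1)(1+\theta)=\alpha-1$, the first equation in \eqref{main} holds with $\Hh=0$, and the flux is constant. Hence, the same data have infinitely many classical solutions. They also have distributional solutions for which $m$ and $Du$ are unbounded.

\subsection{The one-dimensional case}
Let $d=1$ and $P\neq0$; see \cite{GNP} for related computations. The flux $j$ is a constant. It is not zero, for otherwise $am=0$ and $p=0$ a.e. If $\alpha<\gamma$, it follows that $am>0$ and $a^{1-t}m^{1-s}=|j|$. By the implicit function theorem, $m$ is a smooth, positive function of $V$, and the solution is classical.

If $\alpha=\gamma$ and $g(m)=m^\theta$, $\theta>0$, a weak solution is given by
\[
m=\big((V-c)^+\big)^{1/\theta},\quad P+u'=Pm,\quad j=|P|^{\gamma-2}P,\quad \Hh=c+|P|^\gamma/\gamma,
\]
where $c$ is such that $\int m=1$. Thus, at this endpoint, the flux may cross a vacuum, and $Du$ has no H\"older exponent independent of $g$.

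\subsection{Vacuum in two dimensions}
In the plane, $P\neq0$ does not prevent a vacuum even if $\alpha<\gamma$.

\begin{proposition}\label{prop:vac2}
Let $d=2$, $1\neq\alpha<\gamma$, and $g(m)=m^\theta$ with $\theta>0$. For every $P\neq0$, there is $V\in C^\infty(\Tt^2)$ such that \eqref{main} has a weak solution with $m$ smooth and $m(0)=0$.
\end{proposition}

\begin{proof}
In $[-\frac12,\frac12]^2$, we use polar coordinates $(\rho,\vartheta)$, with $\vartheta$ measured from $P$, and set $z=-\log\rho$. Let $\chi:\Rr\to[-1,1]$ be smooth and $1$-periodic, with
\[
|\{\chi=1\}\cap[0,1]|=\tfrac{t+s}4,\qquad |\{\chi=-1\}\cap[0,1]|=\tfrac{2-t-s}4.
\]
Let $\omega(z)>0$ be smooth, with $\omega=1$ for $z\leq2$ and $\omega=z^{\chi(z)}$ for large $z$. Define
\[
f=\exp\Big(-\int_0^z\omega\Big),\qquad h=\exp\Big(-\int_0^z\frac1\omega\Big),\qquad\sigma=\frac h{\omega f}.
\]
Then, $\rho\sigma f_\rho=h$ and $\rho h_\rho=\sigma f$. Hence, $U=|P|f\cos\vartheta$ solves $\div(\sigma DU)=0$ for $\rho>0$. For $\rho\geq e^{-2}$, we have $U=P\cdot x$ and $\sigma=1$. Therefore, $u=U-P\cdot x$ and $j=\kappa\sigma DU$, where $\kappa>0$, extend periodically. Set
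\[
r=|DU|=|P|\,\frac f\rho\,(\omega^2\cos^2\vartheta+\sin^2\vartheta)^{1/2},\qquad q=\kappa\sigma r.
\]
As $z\to\infty$, we have $\log r=-(t+s+o(1))z^2/8$ and $\log q=-(2-t-s+o(1))z^2/8$.

Because $s\neq t$, the last two identities in \eqref{not} determine $\log a$ and $\log m$, and both equal $-(1+o(1))z^2/8$. Each of their derivatives in $x$ is bounded by a power of $1/\rho=e^z$. Thus, $a$, $m$, and $m^\theta$ extend to smooth functions that vanish at the origin, and so do $U$ and $j$. Finally, $m$ is proportional to $\kappa^{t/(t-s)}$, so we can choose $\kappa$ such that $\int m=1$. Then, \eqref{rel} holds with $\Hh=0$ and $V=m^\theta-a/\gamma$.
\end{proof}

\section{A priori bounds}\label{sec:bounds}

In this section, $d\geq2$ and the coupling is $g_\epsi(m)=g(m)+\epsi\log m$ with $0\leq\epsi\leq2$. We estimate \emph{regular solutions}, by which we mean smooth unnormalized solutions with $p\neq0$ everywhere. We fix $K\geq1$ with
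\[
\|V\|_\infty+\|DV\|_\infty+|P|+|\Hh|\leq K.
\]
Unless stated otherwise, constants depend only on $d$, $\alpha$, $\gamma$, $g$, and $K$, and not on $\epsi$.

We use three facts about operators $Lv=\div(\Aa Dv)$ with bounded, measurable, uniformly elliptic coefficients \cite[Theorems~8.18 and 8.24, Corollary~8.21]{GT}. Their constants depend only on the ellipticity bounds and the domains.
\begin{itemize}
\item[(E1)] If $v\geq0$ and $Lv\leq h+\div f$ in $B_1$, then $\int_{B_{1/2}}v\leq C(\inf_{B_{1/4}}v+\|f\|_\infty+\|h\|_\infty)$.
\item[(E2)] If $Lv=\div f$, then an interior $C^{0,\beta}$ norm of $v$ is at most $C(\|v\|_\infty+\|f\|_\infty)$.
\item[(E3)] If $v\geq0$ and $Lv+\div(\mathbf bv)=0$ in a connected open set, then $\sup v\leq C\inf v$ on each compact subset, where $C$ also depends on $\|\mathbf b\|_\infty$.
\end{itemize}

\subsection{A scalar equation}
Following an idea of Lions \cite{Lions}, see also \cite{ADGU}, we eliminate $m$. For $r>0$, the equation
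\begin{equation}\label{alg}
\gamma m^\alpha(g_\epsi(m)+\Hh-V(x))=r^\gamma
\end{equation}
has a unique solution $m>0$, because the left-hand side has a positive derivative in $m$ wherever it is positive. Thus, $m$, $a$, and $q$ are smooth functions of $(x,r)$, and they are bounded when $r$ is bounded. Differentiating \eqref{alg} gives $E\,d\log m=a\,d\log r+dV$, where $E=mg_\epsi'(m)+sa$. Since $q=m^{1-\alpha}r^{\gamma-1}$, we obtain
\begin{equation}\label{dq}
d\log q=\Lambda\,d\log r+\frac{1-\alpha}E\,dV,\qquad
\Lambda=\frac{(\gamma-1)mg_\epsi'(m)+(1-s)a}{mg_\epsi'(m)+sa}.
\end{equation}
The number $\Lambda$ lies between $\gamma-1$ and $\frac\gamma\alpha-1$, whatever the coupling.

A regular solution satisfies
\begin{equation}\label{scalar}
\div\mathbf j(x,P+Du)=0,\qquad \mathbf j(x,p)=q(x,|p|)\frac p{|p|}.
\end{equation}
With $\nu=p/|p|$ and $\Pi=I-\nu\otimes\nu$, we have $D_p\mathbf j=\frac qr(\Pi+\Lambda\,\nu\otimes\nu)$.

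Moreover, $D\nu=\Pi D^2u/r$, so $(\nu\cdot D)\nu=\Pi D\log r$. By \eqref{scalar}, $\div\nu=-\nu\cdot D\log q$. Therefore, the vector field $X=(\nu\cdot D)\nu-(\div\nu)\nu$ satisfies
\begin{equation}\label{X}
X=\Pi D\log r+(\nu\cdot D\log q)\nu,\qquad
\div X=\tr\big((D\nu)^2\big)-(\div\nu)^2\geq-|D\log q|^2,
\end{equation}
where we used $\tr((D\nu)^2)=|\Pi D^2u\,\Pi|^2/r^2$.

\subsection{Upper bound for the density}
Next, we combine \eqref{X} with Moser's iteration. This iteration was used by Evans \cite{Evans} for the logarithmic coupling without congestion.

\begin{proposition}\label{prop:sup}
There is a constant $C_0\geq1$ such that $m,a,r,q\leq C_0$ for every regular solution.
\end{proposition}

\begin{proof}
Because $\int qr=\int j\cdot p=\int j\cdot P\leq|P|\int q$, we have
\begin{equation}\label{energy}
\int am=\int qr\leq2|P|\int_{\{r\leq2|P|\}}q.
\end{equation}
Since $q$ is bounded where $r$ is, we get $\int qr\leq C$ and then $\int q\leq C$.

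Fix $m_0\geq1$ with $g(m_0)\geq2K$. Set $\tilde m=\max\{m,m_0\}$ and
\[
z=g_\epsi(\tilde m)^{1-t}\tilde m^{1-s},\qquad z_0=g_\epsi(m_0)^{1-t}m_0^{1-s},\qquad w=\log z.
\]
On $\{m>m_0\}$, we have
\[
D\log a=\eta\,D\log g_\epsi(m)-\gamma DV/a,\qquad\eta=\gamma g_\epsi(m)/a\in[\tfrac12,2],\qquad|\gamma DV/a|\leq1.
\]
Furthermore, $X=M_tD\log a+M_sD\log m$, where $M_\lambda=\lambda\Pi+(1-\lambda)\nu\otimes\nu$ satisfies $\lambda(1-\lambda)I\leq M_\lambda\leq I$. The vectors $D\log g_\epsi(m)$, $D\log m$, and $Dw$ are nonnegative multiples of $Dm$. Hence, on $\{m>m_0\}$,
\[
X\cdot Dw\geq c|Dw|^2-|Dw|,\qquad|D\log q|\leq2|Dw|+1,
\]
with $c=\frac12\min\{t,s\}$. Testing the inequality in \eqref{X} with $z^k-z_0^k\geq0$ gives
\[
k\int z^k\big(c|Dw|^2-|Dw|\big)\leq\int z^k(2|Dw|+1)^2.
\]
Thus, there is $k_0=k_0(t,s)\geq1$ such that $\int z^k|Dw|^2\leq C\int z^k$ for all $k\geq k_0$.

Let $\sigma=\frac d{d-1}$. Sobolev's inequality for $z^{k/2}$ yields $\|z\|_{L^{\sigma k}}\leq(Ck^2)^{1/k}\|z\|_{L^k}$. Iterating with $k=\sigma^ik_0$, we get
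\[
\|z\|_\infty\leq C\|z\|_{L^{k_0}}\leq C\|z\|_\infty^{1-1/k_0}\|z\|_{L^1}^{1/k_0}.
\]
Because $z\leq z_0+Cq$, we conclude that $z\leq C$. Finally, $z\geq g(\tilde m)^{1-t}$ and $g(+\infty)=+\infty$. Hence, $m$ is bounded, and so are $a$, $r$, and $q$.
\end{proof}

\subsection{Continuity of the gradient}
Near $p=0$, the growth of \eqref{scalar} may change with $x$, and the coefficient $1/E$ in \eqref{dq} may be unbounded. However,
\begin{equation}\label{E}
E\geq sa=s\,r^\gamma m^{-\alpha}\geq c\,r^\gamma\qquad\text{for }r\leq C_0.
\end{equation}
This bound lets us adapt the classical alternative for $p$-Laplace equations \cite{DiB,Lie} on balls of radius comparable to $|p|^\gamma$. We regard functions on $\Tt^d$ as periodic functions on $\Rr^d$.

\begin{lemma}\label{lem:alt}
Let $\Lambda_0>0$. There are $\kappa\in[4^{-t},1)$ and $\beta\in(0,1)$, depending only on $d,\alpha,\gamma,\Lambda_0$, and $\eta,C>0$, depending also on $g$ and $K$, with the following property. Let $0<\mu\leq C_0$, and suppose that $\Lambda(x,r)\geq\Lambda_0$ for all $x$ and $r\in[\mu/4,\mu]$. If a regular solution satisfies $|p|\leq\mu$ in $B_R(x_0)$ with $R\leq\eta\mu^\gamma$, then either
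\[
|p|\leq\kappa\mu\ \text{ in }B_{R/4}(x_0)\qquad\text{or}\qquad\osc_{B_\rho(x_0)}p\leq C\mu(\rho/R)^\beta\ \text{ for all }\rho\leq R.
\]
\end{lemma}

\begin{proof}
We rescale $x$, $p$, and $j$ so that $x_0=0$ and $R=\mu=q(x_0,\mu)=1$. By \eqref{dq} and \eqref{E}, we have $|D_x\log q(x,r)|\leq\eta'$ for $\frac14\leq r\leq1$, where $\eta'\leq1$ is as small as we wish if $\eta$ is small. In the rest of the proof, constants depend only on $d,\alpha,\gamma,\Lambda_0$. In $B_1$, we have $|j|\leq C$. Moreover, where $|p|\geq\frac14$,
\[
cI\leq\Aa:=D_p\mathbf j\leq CI,\qquad|D_x\mathbf j|\leq C\eta'.
\]
For a unit vector $\xi$, set $v=p\cdot\xi$ and $f=(D_x\mathbf j)\xi$. Then, $\partial_\xi j=\Aa Dv+f$ is divergence-free. We distinguish two cases, according to a small constant $\eta_0$.

\emph{Case 1: $|\{v<\frac12\}\cap B_{1/2}|\leq\eta_0$ for some $\xi$.} Set
\[
k_i=\tfrac14+2^{-i-2},\qquad Y_i=|\{v<k_i\}\cap B_{k_i}|,\qquad\varphi=\min\{(k_i-v)^+,k_i-k_{i+1}\}.
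\]
Let $\zeta\in C_c^\infty(B_{k_i};[0,1])$ equal $1$ on $B_{k_{i+1}}$, with $|D\zeta|^2+|D^2\zeta|\leq C4^i$. Testing with $\zeta^2\varphi$ and integrating by parts once more, we get
\[
-\int_{B_1}\zeta^2\,\partial_\xi j\cdot D\varphi=\int_{B_1}\varphi\,\partial_\xi j\cdot D(\zeta^2)=-\int_{B_1}j\cdot\partial_\xi\big(\varphi D(\zeta^2)\big).
\]
Where $D\varphi\neq0$, we have $|p|\geq\frac14$ and $D\varphi=-Dv$. Hence, by Young's inequality, $\int_{B_1}|D(\zeta\varphi)|^2\leq C4^iY_i$. The Sobolev and Cauchy--Schwarz inequalities now give
\[
2^{-i-3}\,Y_{i+1}^{(d-1)/d}\leq C\int_{B_1}|D(\zeta\varphi)|\leq C2^iY_i.
\]
We fix $\eta_0$ so small that $Y_0\leq\eta_0$ implies $Y_i\to0$. Then, $|p|\geq v\geq\frac14$ in $B_{1/4}$, and (E2), applied to each component of $p$, gives the second alternative.

\emph{Case 2: $|\{v<\frac12\}\cap B_{1/2}|>\eta_0$ for all $\xi$.} Let $\Psi(v)=((v-\frac12)^+)^2$. Then,
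\[
\div\big(\Aa D\Psi(v)+\Psi'(v)f\big)=\Psi''(v)(\Aa Dv+f)\cdot Dv\geq-C\eta'.
\]
Here, we may replace $\Aa$ by $I$ on $\{v\leq\frac12\}$. By (E1), $\frac14-\Psi(v)\geq c\eta_0-C\eta'$ in $B_{1/4}$. If $\eta'$ is small, we get $v\leq\kappa<1$ in $B_{1/4}$ for all $\xi$, which is the first alternative.
\end{proof}

\begin{proposition}\label{prop:mod}
If $\alpha<\gamma$, there are $\beta=\beta(d,\alpha,\gamma)>0$ and $C$ such that $\|p\|_{C^{0,\beta}}\leq C$ for every regular solution. If $\alpha=\gamma$ and $g'>0$, the fields $p$ of all regular solutions have a common modulus of continuity.
\end{proposition}

\begin{proof}
Let $\alpha<\gamma$ and $\Lambda_0=\min\{\gamma-1,\frac\gamma\alpha-1\}$. Set $\mu_i=\kappa^iC_0$ and $R_i=4^{-i}\eta C_0^\gamma$, so that $R_i\leq\eta\mu_i^\gamma$. We decrease $\beta$ so that $\kappa\leq4^{-\beta}$; then, $\mu_i\leq CR_i^\beta$. At any point $x_0$, we apply Lemma~\ref{lem:alt} with $(\mu_i,R_i)$, $i=0,1,\dots$, for as long as the first alternative holds. Whether or not this process stops, we obtain $\osc_{B_\rho(x_0)}p\leq C\rho^\beta$.

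Now, let $\alpha=\gamma$ and $g'>0$. As in the theory of very degenerate equations \cite{CF}, we argue away from small gradients. Fix $\delta>0$. For $r\in[\delta/4,C_0]$, the density $m=ra^{-t}$ lies in a compact subset of $\Rr^+$, so $\Lambda\geq\Lambda_0(\delta)>0$. We run the same process, stopping also if $\mu_i<\delta$. This gives $\osc_{B_\rho(x_0)}p\leq2\delta+C_\delta\rho^{\beta_\delta}$.
\end{proof}

\section{Existence, uniqueness, and regularity}\label{sec:exist}

In Section~\ref{sub:mon}, we prove a monotonicity inequality, from which we derive uniqueness and compactness. Next, in Section~\ref{sub:main}, we prove the main result. Finally, in Section~\ref{sub:var}, we return to the functional \eqref{J}.

\subsection{A weighted monotonicity inequality}\label{sub:mon}
The Lasry--Lions argument \cite{LL} adds the two equations with fixed weights. In \eqref{main}, the transport term integrates to zero by itself, so the weights can be chosen freely. This freedom is also behind the convexity properties found in \cite{EFGNV,CN}. The next inequality covers the whole range of exponents at once.

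\begin{lemma}\label{lem:mon}
Suppose that $(p_i,j_i,a_i,m_i)$, $i=1,2$, satisfy \eqref{rel}, and set $c_0=t(1-s)+s(1-t)>0$. Then,
\begin{equation}\label{mon}
(j_1-j_2)\cdot(p_1-p_2)\geq(q_1-q_2)(r_1-r_2)\geq c_0(a_1-a_2)(m_1-m_2).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from $j_i\cdot p_i=q_ir_i$ and $j_i\cdot p_k\leq q_ir_k$. By the inequality of arithmetic and geometric means,
\[
q_2r_1\leq\big(ta_1+(1-t)a_2\big)\big(sm_1+(1-s)m_2\big),
\]
and similarly for $q_1r_2$. The two right-hand sides add up to $a_1m_1+a_2m_2-c_0(a_1-a_2)(m_1-m_2)$.
\end{proof}

\begin{proposition}\label{prop:uniq}
Suppose that $g$ is strictly increasing. Two unnormalized solutions for the same data coincide if both have mass $1$ or if they have the same constant $\Hh$.
\end{proposition}

\begin{proof}
Let $h_i=\gamma m_i(g(m_i)^++|\Hh_1|+|\Hh_2|+\|V\|_\infty)\in L^1(\Tt^d)$. Bounding both densities by the larger one, we find $|j_i(x)|\,|p_k(y)|\leq h_i(x)+h_k(y)$. Hence, for a standard mollifier $\varrho_\delta$, we have $|j_i\cdot(\varrho_\delta*p_k)|\leq h_i+\varrho_\delta*h_k$. The right-hand side converges in $L^1$, so
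\[
\int j_i\cdot p_k=\lim_{\delta\to0}\int j_i\cdot\big(P+D(\varrho_\delta*u_k)\big)=\int j_i\cdot P.
\]
Thus, the left-hand side of \eqref{mon} has zero integral. Because $(\Hh_1-\Hh_2)\int(m_1-m_2)=0$, we obtain $\int(g(m_1)-g(m_2))(m_1-m_2)\leq0$. Therefore, $m_1=m_2$, and all terms in \eqref{mon} vanish a.e.

The middle term equals $m_1(a_1^{1-t}-a_2^{1-t})(a_1^t-a_2^t)$, so $a_1=a_2$ on $\{m_1>0\}$. Hence, $\Hh_1=\Hh_2$ in both cases, and so $r_1=r_2$ and $q_1=q_2$. Where $r_1>0$, the first term is $\frac{q_1}{r_1}|p_1-p_2|^2$. Elsewhere, $p_1=p_2=0$. Thus, $u_1=u_2$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $V_k\to V$ uniformly, $P_k\to P$, $\Hh_k\to\Hh$, and $0\leq\epsi_k\to0$. Let $(u_k,m_k,\Hh_k)$ be unnormalized solutions for the data $(V_k,P_k,g_{\epsi_k})$ with $\sup_k\|m_k\|_\infty<\infty$. Then, along a subsequence, $u_k\to u$ uniformly and $m_k\rightharpoonup m$ weakly-$\star$ in $L^\infty$, where $(u,m,\Hh)$ is an unnormalized solution for $(V,P,g)$.
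\end{lemma}

\begin{proof}
The functions $a_k$, $p_k$, and $j_k$ are uniformly bounded. Thus, along a subsequence, $u_k$ converges uniformly and $(m_k,p_k,j_k)\rightharpoonup(m,p,j)$ weakly-$\star$. Because $a_k\geq0$, all $m_k$ take values in a compact interval $I$ on which $g$ is finite and continuous. By \eqref{mon},
\[
c_0\int(a_k-a_l)(m_k-m_l)\leq\int(j_k-j_l)\cdot(P_k-P_l)\to0\qquad\text{as }k,l\to\infty.
\]
Since $\epsi_k(m_k-m_l)\log m_k\geq-C\epsi_k$, it follows that $\int(g(m_k)-g(m_l))(m_k-m_l)\to0$. By the uniform continuity of $g$ on $I$, the sequence $g(m_k)$ is Cauchy in measure. We may assume that it converges a.e.\ to a function $\bar g$ with values in $g(I)$. For each $c\in I$, the inequality $(g(m_k)-g(c))(m_k-c)\geq0$ passes to the limit, which gives $\bar g=g(m)$.

Consequently, $0\leq\limsup a_k\leq a$ and $(a_k-a)m_k\to0$ a.e. By the concavity of $m^s$ and $m^{1-s}$, we get $|p|\leq r$ and $|j|\leq q$. Passing to the limit in $a_km_k=j_k\cdot P_k+\div(u_kj_k)$, we obtain $j\cdot p=am=qr$. This forces $|p|=r$ where $am>0$, while $r=0$ where $am=0$.
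\end{proof}

\subsection{Existence and regularity of solutions}\label{sub:main}
For the continuity of the density, we use the following assumption.

\begin{hyp}\label{A2}
Either $\alpha<\gamma$ and $g$ is strictly increasing, or $\alpha=\gamma$ and $g'>0$.
\end{hyp}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{A1} holds, and let $d\geq1$ and $P\in\Rr^d$.
\begin{enumerate}
\item[(i)] System \eqref{main} has a weak solution with $u\in W^{1,\infty}(\Tt^d)$ and $m\in L^\infty(\Tt^d)$. If $\alpha<\gamma$, then $u\in C^{1,\beta}(\Tt^d)$ with $\beta=\beta(d,\alpha,\gamma)>0$.
\item[(ii)] If $g$ is strictly increasing, there is no other weak solution.
\item[(iii)] Under Assumption~\ref{A2}, we have $(u,m,\Hh)\in C^1(\Tt^d)\times C(\Tt^d)\times\Rr$, and this triplet depends continuously on $(V,P)$ for the norm of $C^1(\Tt^d)\times\Rr^d$. In the open set $\{P+Du\neq0\}$, the functions $u$ and $m$ are smooth and $m>0$.
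\end{enumerate}
The same statements hold for unnormalized solutions with prescribed $\Hh\in\Rr$. Under Assumption~\ref{A2}, these also depend continuously on $\Hh$, and the value functions for the couplings $g_\epsi$ converge in $C^1$ to the one for $g$ as $\epsi\to0$.
\end{theorem}

\begin{proof}
\emph{Step 1: approximate solutions.} Fix $\Hh$ and $0<\epsi\leq1$. We consider the problem on $\Tt^{d+1}$ with coupling $g_\epsi$ and vector $P_\epsi=(P,\epsi)$, for functions that are independent of $x_{d+1}$. Then, $|p|\geq\epsi$ and $\Lambda>0$. Thus, \eqref{scalar} is a smooth elliptic equation for $u$ on $\Tt^d$, and its smooth solutions are regular solutions on $\Tt^{d+1}$.

We solve this equation by the continuity method along the potentials $\lambda V$, $\lambda\in[0,1]$. For $\lambda=0$, a solution is $u=0$. The linearized operator has the form $\div(\Aa D\,\cdot)$ with $\Aa>0$, so it is an isomorphism between the mean-zero subspaces of $C^{2,1/2}$ and $C^{0,1/2}$. This gives openness. Proposition~\ref{prop:sup} makes the equation uniformly elliptic along the path. Then, (E2) and the Schauder estimates bound all derivatives of $u$, which gives closedness.

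\emph{Step 2: the mass.} By Propositions~\ref{prop:sup} and \ref{prop:uniq} and Lemma~\ref{lem:comp}, the last two applied with $g_\epsi$ in place of $g$, the mass of this solution is continuous in $\Hh$. If $\Hh=\min V-g(1)$, then $a>0$ forces $m>1$. If $\Hh$ is large, then $a\geq\Hh$ on $\{m\geq\frac12\}$. Hence, on $\{r\leq2|P_\epsi|\}$, we have $m<\frac12$ and $q\leq C\Hh^{1-t}$, with $C$ independent of $\Hh$ and $\epsi$. By \eqref{energy}, $\int_{\{m\geq1/2\}}m\leq C\Hh^{-t}$, so the mass is less than $1$. Therefore, the mass equals $1$ for some $\Hh_\epsi$, which is bounded in terms of $\alpha$, $\gamma$, $g$, $\|V\|_\infty$, and $|P|$.

\emph{Step 3: the limit.} We let $\epsi\to0$, with either $\Hh=\Hh_\epsi$ or $\Hh$ fixed, and use Proposition~\ref{prop:sup} and Lemma~\ref{lem:comp}. The limit is independent of $x_{d+1}$ and has $p_{d+1}=0$. Dropping the last component of $j$, we obtain a solution on $\Tt^d$. It inherits the bounds of Propositions~\ref{prop:sup} and \ref{prop:mod}. This proves (i), and (ii) is Proposition~\ref{prop:uniq}.

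\emph{Step 4: continuity.} Under Assumption~\ref{A2}, Proposition~\ref{prop:mod} gives $u\in C^1$. For each $r\geq0$ and $c\in\Rr$, there is exactly one $m\geq0$ with $g(m)+c\geq0$ and $\gamma m^\alpha(g(m)+c)=r^\gamma$. The map $(r,c)\mapsto m$ is locally bounded and has a closed graph, so it is continuous. Hence, the density is a continuous function of $(|p|,\Hh-V)$.

The bounds in Step 3 are uniform for bounded data. They are also uniform over the couplings $g_{\epsi'}$, $0\leq\epsi'\leq1$, whose approximations are $g_{\epsi'+\epsi}$. Thus, all the convergence statements follow from the Arzel\`a--Ascoli theorem, Lemma~\ref{lem:comp}, and uniqueness. Finally, near a point where $p\neq0$, the function $u$ is a $C^1$ weak solution of \eqref{scalar}, which is smooth and uniformly elliptic there. Difference quotients, (E2), and the Schauder estimates show that $u$ is smooth there, and so is $m$.
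\end{proof}

\begin{corollary}\label{cor:quad}
If $\gamma=2$, $g'>0$, and $g(0)=-\infty$, then the weak solution is classical for all $d$ and $P$.
\end{corollary}

\begin{proof}
Because $a\geq0$, the density is bounded away from zero. By \eqref{alg} and the implicit function theorem, $m$ is a smooth function of $(x,|p|^2)$ up to $p=0$. Thus, $\mathbf j=m^{1-\alpha}p$ is smooth and elliptic also at $p=0$, and the last argument in Step 4 applies everywhere.
\end{proof}

\subsection{The variational problem}\label{sub:var}
Let $G$ be a primitive of $g$ that is continuous on $[0,\infty)$. As in \cite{EFGNV}, where $m=0$, the first term in \eqref{J} is $0$ if $P+Du=0$ and $+\infty$ otherwise.

\begin{corollary}\label{cor:min}
Let $1<\alpha\leq\gamma$. The pair $(u,m)$ in Theorem~\ref{thm:main}(i) minimizes $J$ among all $(v,\mu)\in W^{1,1}(\Tt^d)\times L^1(\Tt^d)$ with $\int v=0$, $\mu\geq0$, and $\int\mu=1$. If $g$ is strictly increasing, it is the only minimizer.
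\end{corollary}

\begin{proof}
If $J[v,\mu]<\infty$, we can write $|P+Dv|=b^t\mu^s$ with $b\geq0$. The first term in $J[v,\mu]$ is then $\frac t{\alpha-1}\int b\mu$. We have
\[
j\cdot(P+Dv)\leq(b\mu)^t(a\mu)^{s-t}(am)^{1-s}\leq t\,b\mu+(s-t)a\mu+(1-s)am.
\]
Because $j$ is bounded and divergence-free, the left-hand side has integral $\int am$. Since $\alpha-1=\gamma(s-t)$, we obtain
\[
\frac t{\alpha-1}\int(am-b\mu)\leq\frac1\gamma\int a(\mu-m)=\int(g(m)-V)(\mu-m).
\]
As $g(m)(\mu-m)\leq G(\mu)-G(m)$, this gives $J[u,m]\leq J[v,\mu]$. If $G$ is strictly convex, equality forces $\mu=m$, and then $Dv=Du$ by the strict convexity of $|\cdot|^\gamma$.
\end{proof}

\section{The two-dimensional case}\label{sec:2d}

By Theorem~\ref{thm:main}, the solution is classical if $p$ has no zeros. Critical points of planar linear and $p$-Laplace equations are well understood; see \cite{Al,AN}. The new difficulty is that the coefficient $1/E$ in \eqref{dq} may blow up along the level set $\{V=g(0)+\Hh\}$.

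Throughout this section, $d=2$ and $P\neq0$, and we set
\[
w=\log(eC_0/r)\geq1,\qquad\tilde w=\log(eC_0/q)\geq1.
\]
In the plane, \eqref{X} gives $\div X=-2\det D\nu=0$, because $|\nu|=1$. By \eqref{dq}, a regular solution therefore satisfies
\begin{equation}\label{harn}
\div\big((\Pi+\Lambda\,\nu\otimes\nu)Dw+\mathbf bw\big)=0,\qquad|\mathbf b|\leq\frac C{wE}.
\end{equation}

\subsection{Couplings that are unbounded from below}
We begin with the case in which the preceding level set is empty.

\begin{proposition}\label{prop:log}
If $g'>0$ and $g(0)=-\infty$, then every unnormalized solution is regular. In particular, the weak solution is classical.
\end{proposition}

\begin{proof}
Fix $\Hh$, and consider the solutions for the potentials $\lambda V$, $\lambda\in[0,1]$. By Theorem~\ref{thm:main}, the set of $\lambda$ for which $p$ has no zeros is open, and it contains $0$. All densities take values in a compact subset of $\Rr^+$, so $E$ and $\Lambda$ have positive lower bounds. Moreover, $\max r\geq|P|$. Thus, for $\lambda$ in this set, \eqref{harn} and (E3) give $\max w\leq C\min w\leq C$. Hence, the set is also closed.
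\end{proof}

\subsection{Couplings that are bounded from below}
Now, we consider couplings such as $g(m)=m^\theta$, $\theta>0$. The value of $g(0)$ can be absorbed into $\Hh$.

\begin{hyp}\label{A3}
We have $\alpha<\gamma$, $g(0)=0$, $g'>0$, and $\liminf_{m\to0^+}mg'(m)/g(m)>0$.
\end{hyp}

\begin{theorem}\label{thm:2d}
Let $d=2$ and $P\neq0$, and suppose that Assumption~\ref{A3} holds. Let $(u,m,\Hh)$ be an unnormalized solution such that $DV\neq0$ on $\{V=\Hh\}$. Then, $P+Du$ has no zeros. In particular, $u$ and $m$ are smooth and $m>0$.
\end{theorem}

The proof uses the normal component of $j$ and the tangential component of $p$ along the level curves of $V$. Their derivatives do not involve the singular coefficient, and their Jacobian has a sign up to lower-order terms.

\begin{proof}
Here, constants may depend on all the data. Because $\alpha<\gamma$, the coefficient $\Lambda$ lies between two positive constants. Moreover, both $w$ and $\tilde w$ are comparable to $1+\log(C_0/a)+\log(C_0/m)$. Hence,
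\begin{equation}\label{comp}
w/N\leq\tilde w\leq Nw
\end{equation}
for some $N\geq1$. Both functions equal $+\infty$ exactly at the zeros of $p$.

\emph{Step 1: away from the level set.} Let $p_\epsi$ correspond to the coupling $g_\epsi$ and the same $\Hh$. By Proposition~\ref{prop:log}, $p_\epsi$ has no zeros, and by Theorem~\ref{thm:main}, $p_\epsi\to p$ uniformly. For these solutions, $E\geq c(g(m)+a)+\epsi$ and $|\log m|\leq Cw$. Thus,
\[
|V-\Hh|\leq g(m)+\epsi|\log m|+a\leq CwE.
\]
We apply (E3) to \eqref{harn} and let $\epsi\to0$. It follows that, in each component of $\{V\neq\Hh\}$, either $p\equiv0$ or $p$ has no zeros. For the limit solution, the same computation with $\epsi=0$, together with \eqref{E}, gives
\begin{equation}\label{E2}
E\geq c\,(|V-\Hh|+r^\gamma)\qquad\text{in }\{p\neq0\}.
\end{equation}

\emph{Step 2: the equations near a level curve.} The set $\{V=\Hh\}$ is a finite union of smooth closed curves. Let $\Gamma$ be one of them. Set $y=V-\Hh$ if $\alpha\leq1$ and $y=\Hh-V$ otherwise. The gradient lines of $y$ identify a closed neighborhood $\Sigma$ of $\Gamma$ with $[-\ell,\ell]\times\Gamma$. We denote its coordinates by $(y,z)$ and its boundary curves by $\Gamma_\pm=\{y=\pm\ell\}$.

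Let $\xi_1=Dy/|Dy|$ and $\xi_2=\xi_1^\perp$, and write $\partial_i=\xi_i\cdot D$. In $\Sigma\cap\{p\neq0\}$, let $(\nu_1,\nu_2)=(\cos\phi,\sin\phi)$ be the components of $\nu$ in this frame, and set
\[
R=\log r,\qquad Q=\log q,\qquad Z=1+|\partial_2R|+|\partial_2\phi|.
\]
By \eqref{dq},
\begin{equation}\label{frame}
\partial_2Q=\Lambda\,\partial_2R,\qquad\partial_1Q=\Lambda\,\partial_1R+b,\qquad b=|1-\alpha|\,|DV|/E\geq0.
\end{equation}
Consider the $1$-forms
\[
\omega_1=\frac{d(q\nu_1)}q=\nu_1dQ-\nu_2d\phi,\qquad\omega_2=\frac{d(r\nu_2)}r=\nu_2dR+\nu_1d\phi.
\]
Because $j$ is divergence-free and $p$ is curl-free, we have $\partial_1(q\nu_1)+\partial_2(q\nu_2)=O(q)$ and $\partial_1(r\nu_2)-\partial_2(r\nu_1)=O(r)$. Therefore,
\begin{align*}
\omega_1(\xi_1)&=-\Lambda\nu_2\partial_2R-\nu_1\partial_2\phi+O(1),&\omega_1(\xi_2)&=\Lambda\nu_1\partial_2R-\nu_2\partial_2\phi,\\
\omega_2(\xi_1)&=\nu_1\partial_2R-\nu_2\partial_2\phi+O(1),&\omega_2(\xi_2)&=\nu_2\partial_2R+\nu_1\partial_2\phi.
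\end{align*}
Identifying a $2$-form with its value at $(\xi_1,\xi_2)$, we obtain
\begin{equation}\label{jac}
|\omega_1|+|\omega_2|\leq CZ,\qquad\omega_2\wedge\omega_1=\Lambda(\partial_2R)^2+(\partial_2\phi)^2+O(Z)\geq cZ^2-C.
\end{equation}
Furthermore, $\nu_1^2\partial_1Q+\nu_2^2\partial_1R=(\nu_1\omega_1+\nu_2\omega_2)(\xi_1)=O(Z)$. Together with \eqref{frame}, this gives
\[
\partial_1R=-\frac{\nu_1^2\,b}{\Lambda\nu_1^2+\nu_2^2}+O(Z),\qquad\partial_1Q=\frac{\nu_2^2\,b}{\Lambda\nu_1^2+\nu_2^2}+O(Z).
\]
Since $b\geq0$, we conclude that
\begin{equation}\label{oneside}
\partial_yw\geq-CZ,\qquad\partial_y\tilde w\leq CZ,\qquad|\partial_zw|\leq CZ,\qquad|dR|+|dQ|\leq C(Z+b).
\end{equation}

\emph{Step 3: a map with an almost nonnegative Jacobian.} Let $\tau=\tau_0(|y|+r^\gamma)$, where $\tau_0\in(0,1)$ is so small that $\tau<\frac12$. By \eqref{E2}, $\tau b\leq C$. For $0<\delta<1$, define $\Phi=(\Phi_1,\Phi_2)$ by
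\[
\Phi_1=e^{-\delta\tilde w}\,\nu_1\max\{|\nu_1|,\tau\}^{\delta-1},\qquad\Phi_2=e^{-\delta w}\,\nu_2\max\{|\nu_2|,\tau\}^{\delta-1}.
\]
This map is locally Lipschitz in $\Sigma\cap\{p\neq0\}$. Because one of the $|\nu_i|$ is at least $\frac12$,
\begin{equation}\label{size}
\tfrac12e^{-\delta\max\{w,\tilde w\}}\leq|\Phi|\leq\sqrt2\,e^{-\delta\min\{w,\tilde w\}}.
\end{equation}
Almost everywhere, we have $d\Phi_1=e^{-\delta\tilde w}h_1\tilde\omega_1$, where
\[
(h_1,\tilde\omega_1)=\begin{cases}\big(\delta|\nu_1|^{\delta-1},\ \omega_1\big)&\text{if }|\nu_1|\geq\tau,\\
\big(\tau^{\delta-1},\ \omega_1-(1-\delta)\nu_1\,d\log(q\tau)\big)&\text{if }|\nu_1|<\tau.\end{cases}
\]
Similarly, $d\Phi_2=e^{-\delta w}h_2\tilde\omega_2$, with $(\nu_2,\omega_2,r)$ in place of $(\nu_1,\omega_1,q)$. By \eqref{oneside},
\[
|\tilde\omega_i-\omega_i|\leq\tau(|dR|+|dQ|)+|d\tau|\leq C\tau_0Z+C,
\]
with $C$ independent of $\tau_0$ and $\delta$. In view of \eqref{jac}, we can fix $\tau_0$ such that $\tilde\omega_2\wedge\tilde\omega_1\geq cZ^2-C$. Moreover, $\delta\leq h_i\leq1/\tau$, and $h_i\leq2\delta$ if $|\nu_i|\geq\frac12$. Hence, $\delta^2\leq h_1h_2\leq2\delta/\tau$, and
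\begin{equation}\label{jac2}
d\Phi_2\wedge d\Phi_1\geq e^{-\delta(w+\tilde w)}\big(c\,\delta^2Z^2-C\delta/\tau\big).
\end{equation}

\emph{Step 4: an energy estimate.} By Step 1, on each curve $\Gamma_\pm$, either $p\equiv0$ or $p$ has no zeros. Let $k_\pm$ be $0$ in the first case and the winding number of $(\nu_1,\nu_2)$ along $\Gamma_\pm$ in the second, where both curves are oriented by $z$. Set $k=k_+-k_-$. Let $\pi(n)$ be the length of the projection of $\Sigma\cap\{w>n\}$ onto $\Gamma$, and let
\[
S_n=\Sigma\cap\{n<w<2n\},\qquad\tilde S_n=\Sigma\cap\{n<\tilde w<2n\}.
\]
We claim that there is $L\geq1$ such that, for all large real numbers $n$,
\begin{equation}\label{band}
\int_{S_n\cup\tilde S_n}Z^2\leq Cn^2\big(|k|+\pi(n/L)\big).
\end{equation}

Take $\delta=3N/n$. By \eqref{comp} and \eqref{size}, we have $c_1\leq|\Phi|\leq\frac18$ on $S_n\cup\tilde S_n$, with $c_1=\frac12e^{-6N^2}$. Fix a smooth function $\chi\geq0$ that equals $1$ on $[c_1,\frac18]$ and is supported in $[\frac{c_1}2,\frac14]$. By the same two inequalities, there is $L$ such that $n/L<w<Ln$ wherever $\chi(|\Phi|)\neq0$. On that set, $e^{-\delta(w+\tilde w)}$ lies between two positive constants.

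Let $\Psi(\rho)=\int_0^\rho\chi(\rho')\rho'\,d\rho'$. Then,
\[
\chi(|\Phi|)\,d\Phi_1\wedge d\Phi_2=d\big(\Psi(|\Phi|)\,d\arg\Phi\big),
\]
and the $1$-form in parentheses vanishes near the zeros of $p$. On a boundary curve where $p\neq0$, we have $|\Phi|>\frac14$ for large $n$. There, $\Phi$ has winding number $k_\pm$, because $\Phi_i$ and $\nu_i$ have the same sign. By Stokes' theorem, the integral of the preceding $2$-form over $\Sigma$ is a fixed multiple of $k$. Thus, \eqref{jac2} yields
\[
\delta^2\int_{S_n\cup\tilde S_n}Z^2\leq C|k|+C\delta\,\pi(n/L)\int_{-\ell}^\ell\frac{dy}{|y|+e^{-\gamma Ln}}\leq C|k|+C\delta n\,\pi(n/L),
\]
which proves \eqref{band}.

\emph{Step 5: $p$ has no zeros in $\{V\neq\Hh\}$.} Suppose that $p\neq0$ on $\Gamma_+$. The function $f_n=\min\{(w/n-1)^+,1\}$ is Lipschitz in $\Sigma$ and vanishes on $\Gamma_+$ for large $n$. By \eqref{oneside},
\begin{equation}\label{fn}
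\partial_yf_n\geq-F_n,\qquad|\partial_zf_n|\leq F_n,\qquad F_n:=\frac Cn\,Z\,\mathbf 1_{S_n}.
\end{equation}
Hence, $f_n(y,z)\leq\int_y^\ell F_n(y',z)\,dy'$. Integrating in $z$ and using \eqref{band}, we get
\begin{equation}\label{proj}
\pi(2n)\leq C\|F_n\|_{L^1}\leq C|S_n|^{1/2}.
\end{equation}
Because $S_n\subset\{n<w<\infty\}$, we have $|S_n|\to0$. Therefore, $\pi(n)\to0$, and $p$ does not vanish identically on $\Gamma_-$. Conversely, if $p\neq0$ on $\Gamma_-$, we argue with $\tilde w$, integrating from $y=-\ell$, and find that $p$ does not vanish identically on $\Gamma_+$.

Thus, the same alternative of Step 1 holds on both sides of every curve $\Gamma$. Since $\Tt^2$ is connected and $\int p=P\neq0$, the field $p$ has no zeros in $\{V\neq\Hh\}$. Moreover, $k=0$, because $p_\epsi$ has no zeros in $\Sigma$ and converges uniformly to $p$.

\emph{Step 6: $p$ has no zeros on $\Gamma$.} Now, \eqref{band} gives $\|F_n\|_{L^2}^2\leq C\pi(n/L)$. We integrate \eqref{fn} along the segments $y'\mapsto(y',z+\lambda(y'-y))$, where $z$ is regarded as a periodic variable, and average over $\lambda\in[-1,1]$. This gives
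\[
f_n(y,z)\leq\int_y^\ell\int_{|z'-z|\leq y'-y}\frac{F_n(y',z')}{y'-y}\,dz'\,dy'.
\]
The kernel is integrable to every power less than $2$. By Young's inequality, $\|f_n\|_{L^\sigma}\leq C_\sigma\|F_n\|_{L^2}$ for every $\sigma<\infty$. Since $f_n=1$ on $S_{2n}$, \eqref{proj} yields
\[
\pi(4n)\leq C|S_{2n}|^{1/2}\leq C\|f_n\|_{L^\sigma}^{\sigma/2}\leq C_\sigma\,\pi(n/L)^{\sigma/4}.
\]
We take $\sigma=32L+4$. Because $\pi(n)\to0$, there is $n_0$ such that $\pi(n_0)\leq1/e$ and $\pi(4Ln)\leq\pi(n)^{8L}$ for $n\geq n_0$. Hence,
\[
\pi\big((4L)^in_0\big)\leq\exp\big(-(8L)^i\big)\qquad\text{for all }i\in\mathbb N.
\]
On the other hand, suppose that $p(x_0)=0$ for some $x_0\in\Gamma$. Since $p\in C^{0,\beta}$, the set $\{w>n\}$ contains a disc of radius $ce^{-n/\beta}$ centered at $x_0$. Thus, $\pi(n)\geq ce^{-n/\beta}$, which contradicts the preceding bound for large $i$.
\end{proof}

\subsection{Generic data}
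For $g(m)=m^\theta$ and $\mu>0$, the scaling
\begin{equation}\label{scale}
(u,m,\Hh;V,P)\mapsto(\mu^{t\theta+s}u,\ \mu m,\ \mu^\theta\Hh;\ \mu^\theta V,\ \mu^{t\theta+s}P)
\end{equation}
preserves unnormalized solutions. We use it to adjust the mass.

\begin{corollary}\label{cor:generic}
Let $d=2$, $\alpha<\gamma$, and $g(m)=m^\theta$ with $\theta>0$. Then, \eqref{main} has a classical solution for all $(V,P)$ in an open and dense subset of $C^\infty(\Tt^2)\times\Rr^2$.
\end{corollary}

\begin{proof}
Let $\mathcal O$ be the set of data such that $P\neq0$ and the constant $\Hh$ of the weak solution is not a critical value of $V$. By Theorem~\ref{thm:2d}, the solution is classical for these data. By Theorem~\ref{thm:main}, $\mathcal O$ is open.

Given $(V,P)$ with $P\neq0$, Sard's theorem provides noncritical values $\Hh_k\to\Hh$. The unnormalized solutions with constants $\Hh_k$ have masses $M_k\to1$. Applying \eqref{scale} with $\mu=1/M_k$, we obtain data in $\mathcal O$ that converge to $(V,P)$.
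\end{proof}

\section{Vacuum in higher dimensions}\label{sec:3d}

Finally, we show that Corollary~\ref{cor:generic} fails for $d\geq3$. The geometry is borrowed from the interlocking rings that Briane, Milton, and Nesi \cite{BMN} used for linear conductivity equations; see also \cite{ABD} for stable critical points of such equations. We exclude $\alpha=1$, for which $u=0$ and the solution is classical whenever $P\neq0$ \cite{EFGNV}.

\begin{theorem}\label{thm:3d}
Let $d\geq3$, $1\neq\alpha<\gamma$, and $g(m)=m^\theta$ with $\theta>0$. There is a nonempty open set of data $(V,P)\in C^\infty(\Tt^d)\times(\Rr^d\setminus\{0\})$ for which the density of the weak solution vanishes somewhere. For these data, \eqref{main} has no classical solution.
\end{theorem}

\begin{proof}
\emph{Step 1: the geometry.} Let $A\subset\Rr^d$ be the closed curve that bounds the rectangle
\[
\big\{\lambda(e_1+\tfrac18e_3)+\lambda'e_2:\ 0\leq\lambda\leq1,\ |\lambda'|\leq\tfrac14\big\},
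\]
and let $B=\{x_2=0,\ |x|=\frac14\}$. The sphere $B$ is connected because $d\geq3$. The integer translates of $A$ and $B$ are pairwise disjoint. The curve $A$ crosses $\{x_2=0\}$ only at $0$ and $e_1+\frac18e_3$, and it does so transversally. Hence, it has linking number $\pm1$ with both $B$ and $B+e_1$.

Fix neighborhoods $O\Subset O'\Subset O''$ of $A\cup B$ such that the integer translates of $O''$ are disjoint. Cutting off $-x_1$ in $O''$, we obtain a smooth periodic function $\varphi$ with $e_1+D\varphi=0$ in $O'+\mathbb Z^d$. For $N>1$, let $\omega\geq1$ be smooth and periodic, with $\omega=N$ in $O$ and $\omega=1$ outside $O'+\mathbb Z^d$.

\emph{Step 2: a solution that separates two linked sets.} Take
\[
V=-\omega^{\alpha/(\alpha-1)}/\gamma,\qquad\Hh=0,\qquad P=\eta e_1,
\]
and consider the unnormalized solution. For $\eta=0$, it is $u=0$, $m=0$. By Theorem~\ref{thm:main}, for small $\eta>0$ the weight $W=a^{1-1/\alpha}$ satisfies $\omega/2\leq W\leq2\omega$.

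Because $q=Wr^{1/s-1}$, the function $U=x_1+u/\eta$ solves $\div(W|DU|^{1/s-2}DU)=0$. By convexity, it minimizes $\int W|DU|^{1/s}$ among the periodic perturbations of $x_1$. Comparing with $x_1+\varphi$, we get
\[
\int_O|DU|^{1/s}\leq C/N,
\]
with $C$ independent of $N$. In $O$, we have $\frac12\leq W/N\leq2$. Thus, on each ball in $O$, the local boundedness estimate \cite[Theorem~1]{Serrin} bounds the supremum of $|U-c|$ over the half ball by its $L^{1/s}$ norm over the ball, for every constant $c$ and uniformly in $N$. By Poincar\'e's inequality and a chain of balls, $\osc_AU+\osc_BU\leq CN^{-s}$.

We fix $N$ so that this sum is less than $1$. Since $U(B+e_1)=U(B)+1$, the interval $U(A)$ is disjoint from $U(B')$ for $B'=B$ or for $B'=B+e_1$. The mass is positive because $P\neq0$. By \eqref{scale}, we obtain data whose weak solution satisfies
\begin{equation}\label{open}
\Hh>\max V,\qquad\text{and}\qquad P\cdot x+u\ \text{ has disjoint ranges on $A$ and $B'$.}
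\end{equation}
By Theorem~\ref{thm:main}, \eqref{open} holds for all nearby data.

\emph{Step 3: a zero of the density.} Assume \eqref{open}, and now let $U=P\cdot x+u$. Suppose that $DU$ has no zeros. Then, $DU/|DU|^2$ is a smooth periodic vector field, and $U$ increases at unit speed along its flow. Replacing $U$ by $-U$ if necessary, we have $\max_AU<c:=\min_{B'}U$.

The backward flow keeps $A$ in $\{U<c\}$ and eventually carries the whole rectangle into this set. Hence, $A$ is contractible in $\Rr^d\setminus B'$, which contradicts the linking. Therefore, $p=0$ at some point. Because $a>0$ by \eqref{open}, we have $m=0$ at that point. The last assertion of the theorem follows from uniqueness.
\end{proof}

\section{Conclusions}

For strictly increasing couplings that tend to infinity, \eqref{main} has a unique solution with $Du$ and $m$ bounded throughout the range $0<\alpha\leq\gamma$, and no larger value of $\alpha$ has this property. For power couplings and $1\neq\alpha<\gamma$, the solution with $P\neq0$ is always classical in dimension one. It is classical for generic data, but not for all data, in dimension two. In higher dimensions, a vacuum can persist under perturbations of the data.

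We have not determined the best exponent $\beta$, nor whether the condition $g'>0$ is needed for the continuity of $m$ when $\alpha=\gamma$. The existence of solutions for general data with $\alpha>\gamma$ is not addressed here.

\end{document}
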